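\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={(\roman{enumi})},leftmargin=*}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{thm*}{Main Theorem}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
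\newcommand{\fp}{\mathfrak{p}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\HC}{\overline{\mathrm{HC}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\textbf{Strange duality in finite length abelian categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove strange duality, in all cohomological degrees, for every Hom-finite abelian category of finite length with enough projectives in characteristic zero. The cohomology of a determinant line bundle on the derived stack of objects is dual to that of a determinant line bundle on the smooth stack of two-term complexes of projectives. In infinite global dimension one has to fix a determinant, as for curves, and cyclic homology takes the place of the Jacobian.
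\end{abstract}
\tableofcontents

\section{Introduction}

Suppose that objects $X$ and $M$ of a linear category vary in two moduli problems whose classes are orthogonal for the Euler form. In good cases the determinant of $\RHom(X,M)$ is a section of a product of two line bundles, called the theta section. Strange duality is the assertion that this section makes the two spaces of global sections dual to each other. It is a theorem for vector bundles on curves \cite{Bel,MO} and for representations of acyclic quivers \cite{DW00}. Both categories are hereditary. In \cite{FHLM}, Fernandez Herrero, Lennen and Makarova construct moduli spaces for the following categories, and propose to understand strange duality for them.

\begin{defn}[\cite{FHLM}]
A \emph{nearly finite} category is an essentially small $k$-linear abelian category $\cC$ with enough projectives, in which all objects have finite length and all Hom-spaces have finite dimension.
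\end{defn}

In this paper we formulate and prove strange duality for all such categories. Fix an effective class $\alpha\in \mathrm{G}_0(\cC)$ and a class $\beta\in \mathrm{K}_0(\cC)$ in the Grothendieck group of projectives, with $\langle\beta,\alpha\rangle=0$. Let $\cM_\alpha$ be the stack of objects of class $\alpha$, and let $\bM_\alpha$ be its derived enhancement. The dual moduli problem is the stack $\cP_\beta$ of complexes of projectives $[P^{-1}\to P^0]$ of class $\beta$, up to homotopy. It is smooth, and it contains the objects of $\cC$ of class $\beta$ and projective dimension at most one as an open substack. The class $\beta$ gives a determinant line bundle $\Theta_\beta$ on $\bM_\alpha$, and $\alpha$ gives a line bundle $\Theta_\alpha$ on $\cP_\beta$.

\begin{thm*}[Theorem \ref{thm:main}, Corollaries \ref{cor:alldegrees} and \ref{cor:det}]
Let $\cC$ be a nearly finite category over an algebraically closed field of characteristic $0$, and let $\alpha,\beta$ be as above.
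\begin{enumerate}
\item If every object of $\cC$ has finite projective dimension, then for all $q$
\[ H^{-q}(\bM_\alpha,\Theta_\beta)^*\;\cong\;H^q(\cP_\beta,\Theta_\alpha). \]
\item For arbitrary $\cC$ the same holds with $\bM_\alpha$ replaced by the derived fiber $\bM^0_\alpha$ of its trace map (Definition \ref{def:trace}).
\item For arbitrary $\cC$, let $\cP_\beta^{\det}$ be the stack of complexes with fixed determinant (Definition \ref{def:det}). Then
\[ H^0(\cM_\alpha,\Theta_\beta)^*\;\cong\;H^0(\cP^{\det}_\beta,\Theta_\alpha). \]
\end{enumerate}
In degree $0$, all of these isomorphisms are induced by the theta section.
\end{thm*}

Two extreme cases show what the theorem contains. For an acyclic quiver, part (i) gives the reciprocity theorem of Derksen and Weyman \cite{DW00}. For $\alpha=0$, part (ii) is a form of the Loday--Quillen--Tsygan theorem \cite{LQ,Tsy}. In general, the theorem converts the obstruction theory of $\cM_\alpha$, which can be arbitrarily singular, into the higher cohomology of a line bundle on a smooth stack. Parts (ii) and (iii) reflect the fact, familiar from curves, that the determinant is fixed on exactly one side. Both follow from Theorem \ref{thm:main}, which lets the trace vary and is analogous to Popa's Fourier--Mukai formulation for curves \cite{Popa}.

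The proof has three steps. We first compute the cohomology of $\cP_\beta$ on quotient stacks of large presentations, where it becomes Lie algebra cohomology. We then extend the theta section to an explicit cocycle. Finally, we use classical invariant theory to show that, as the presentations grow, this cocycle becomes an isomorphism of complexes.

Section \ref{sec:examples} treats quivers, category $\cO$ and local algebras. The examples show that the shape of the statement is forced. Duality fails if $\cP_\beta$ is replaced by the stack of all objects of class $\beta$. It fails in higher degrees if the derived structure is forgotten, and it can fail in degree $0$ if no determinant is fixed.

\subsection*{Related works}

For algebras with relations, Derksen and Weyman \cite{DW02} and Domokos \cite{Dom} show that determinants span the semi-invariants of module varieties. In our language this concerns the injectivity of the duality map in degree $0$. Igusa, Orr, Todorov and Weyman \cite{IOTW} introduce stabilized presentation spaces and determine their semi-invariants for acyclic quivers. Presentations over general algebras are studied in \cite{DF,Gar}. Yuan \cite{Yuan} applies quiver reciprocity to cases of Le Potier's strange duality on the plane.

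The model that we use for $\bM_\alpha$ is due to Ciocan-Fontanine and Kapranov \cite{CFK}, and its trace map to Berest, Khachatryan and Ramadoss \cite{BKR}. Berest and Ramadoss \cite{BR} prove that representation homology is Koszul dual to the homology of $\mathfrak{gl}_\infty$ when the dimension of the representation tends to infinity. Here that dimension stays fixed. Our use of stable invariant theory follows \cite{LQ,Tsy}; a version with vectors and covectors appears in \cite{Zeng}. Writing a determinant as an integral over odd variables before taking such a limit is a standard device in physics, see for instance \cite{BG}.

\subsection*{Limitations}

The argument needs characteristic $0$. The theorem is about whole stacks, and we pass to semistable objects only for large multiples of $\beta$ (Section \ref{sec:objects}). In particular, we make no claim about the strange duality conjectures for sheaves on surfaces.

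\subsection*{Vistas}

It would be interesting to have a version in positive characteristic, where relative K-theory should replace cyclic homology. Since $\cP_\beta$ is smooth, one can also hope to use vanishing theorems on it to study the equations of $\cM_\alpha$.

\subsection*{Notation}

The field $k$ is algebraically closed of characteristic $0$, and $(-)^*$ is the $k$-linear dual. Gradings are cohomological, and tensor products follow the Koszul sign rule. A \emph{Maurer--Cartan element} of a dg algebra is an element $m$ of degree $1$ with $dm+m^2=0$.

The simple objects of $\cC$ are $S_i$, $i\in I$, with projective covers $P_i$. We write $\alpha=\sum\alpha_i[S_i]$ and $\beta=\sum\beta_i[P_i]$, so that $\sum\alpha_i\beta_i=0$. For finite dimensional $I$-graded spaces $U,V$ we put $\GL(U)=\prod\GL(U_i)$ and $UV=\bigoplus U_i\otimes V_i$. Let $S=\bigoplus ke_i$ be spanned by orthogonal idempotents. The space of all linear maps $\Hom(U,V)$ is an $S$-bimodule with $e_i\Hom(U,V)e_j=\Hom(U_j,V_i)$. For $S$-bimodules $E,F$ we put
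\[ E\odot F=\bigoplus_{i,j}e_iEe_j\otimes e_iFe_j. \]

\section{The derived stack of objects}

\subsection{Objects as modules}

Let $A=\bigoplus e_iAe_j$ with $e_iAe_j=\Hom(P_j,P_i)$. Then $A=S\oplus J$, where $J$ is the radical. For $M\in\cC$, the spaces $\Hom(P_i,M)^*$ form a left $A$-module. By Morita theory and \cite[\S2.4--2.5]{FHLM}, this identifies flat families of objects with families of finite dimensional modules. Fix $V$ with $\dim V_i=\alpha_i$ and put $G=\GL(V)$. Then
\[ \cM_\alpha=[\Rep_\alpha/G], \]
where $\Rep_\alpha$ is the scheme of $A$-module structures on the $S$-module $V$. The line bundle $\Theta_\beta$ is given by the character
\[ \det V^\beta=\bigotimes_i(\det V_i)^{\beta_i}. \]
It is the inverse of the bundle $\mathcal{L}_\beta$ of \cite[\S4.2]{FHLM}.

We assume that $I$ is finite unless we say otherwise. The general case is a limit of this one, see Remarks \ref{rem:inf1} and \ref{rem:inf2}.

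\subsection{The derived structure}

Choose a basis of each $e_iJe_j$. We call the basis vectors \emph{letters}, and a composable sequence $a_1,\dots,a_n$ of letters a \emph{word}. Let $T=\bigoplus_{n\ge1}T^n$ be the nonunital tensor algebra over $S$ with a generator $x_a\in e_iT^1e_j$ for each letter $a\in e_iJe_j$. Give it the differential for which $\sum_a a\otimes x_a\in J\odot T$ is a Maurer--Cartan element. Thus, for any dg algebra $E$ in $S$-bimodules,
\begin{equation}\label{eq:univ}
\{\text{Maurer--Cartan elements of }J\odot E\}=\{\text{$S$-bilinear dg algebra maps }T\to E\}.
\end{equation}

For each word with $a_1\in e_iJ$ and $a_n\in Je_j$, introduce a generic matrix $\rho(a_1,\dots,a_n)\colon V_j\to V_i$ with entries of degree $1-n$. Let $\cR$ be the free graded commutative algebra on these entries. Give it the differential for which the formal sum
\[ \rho=\sum x_{a_1}\cdots x_{a_n}\otimes\rho(a_1,\dots,a_n)\;\in\;\prod_{n\geq1}(T^n\odot\End V)\otimes\cR^{1-n} \]
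satisfies $d\rho+\rho^2=0$. For example, $d\rho(a,b)=\rho(ab)-\rho(a)\rho(b)$, so $H^0(\cR)=\cO(\Rep_\alpha)$.

\begin{defn}[\cite{CFK}]
The \emph{derived stack of objects} of class $\alpha$ is $\bM_\alpha=[\Spec\cR/G]$.
\end{defn}

Its classical truncation is $\cM_\alpha$, and its tangent complex at $M$ is $\RHom(M,M)[1]$. Since $G$ is linearly reductive, $\RG(\bM_\alpha,\Theta_\beta)=(\cR\otimes\det V^\beta)^G$.

\subsection{Traces}

Let $T_\natural$ be the quotient of $\bigoplus e_iTe_i$ by the graded commutators $[e_iTe_j,e_jTe_i]$. This is the cyclic cochain complex of $J$ over $S$, and
\[ H^{n+1}(T_\natural)=\HC_n^{\,*},\qquad\text{where }\ \HC_n=\mathrm{HC}_n(A)/\mathrm{HC}_n(S), \]
see \cite[\S1.2, \S2.2]{Lod}. In particular $\HC_0=J/[A,A]$. The trace on $V$ gives an element $\tr\rho\in\prod_n T^n_\natural\otimes\cR^{1-n}$. It is closed, because $\rho^2=\frac12[\rho,\rho]$ has trace zero.

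Let $(R,\fm)$ be a finite dimensional commutative local $k$-algebra, and let $\nu\colon\HC_0\to\fm$ be a linear map. We view $\nu$ as a cocycle in $T^1_\natural\otimes R$.

\begin{defn}\label{def:trace}
Let $\cR_\nu$ be obtained from $\cR\otimes R$ by freely adjoining the coefficients of an element $\eta\in\prod_{n\ge1}T_\natural^n\otimes\cR_\nu^{-n}$, with total differential
\[ d\eta=\nu-\tr\rho. \]
The \emph{derived stack of objects with trace $\nu$} is $\bM^\nu_\alpha=[\Spec\cR_\nu/G]$. For $R=k$ and $\nu=0$ we write $\cR_0$ and $\bM_\alpha^0$.
\end{defn}

The complex $\Gamma_\nu=(\cR_\nu\otimes\det V^\beta)^G$ computes $\RG(\bM^\nu_\alpha,\Theta_\beta)$. It consists of free $R$-modules in degrees $\le0$. Moreover,
\begin{equation}\label{eq:H0}
H^0(\cR_\nu)=\cO(\Rep_\alpha)\otimes_{\Sym\HC_0}R,
\end{equation}
where $a\in\HC_0$ acts on the two factors by $\tr\rho(a)$ and $\nu(a)$.

\begin{remark}\label{rem:inf1}
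For infinite $I$, apply these constructions to the algebras $A_{I'}=\End(\bigoplus_{i\in I'}P_i)$, where $I'\subset I$ is finite and contains the supports of $\alpha$ and $\beta$. The differential of a generator only involves vertices that occur in its word. Hence the algebras $\cR$ and $\cR_\nu$ increase with $I'$, and we define those of $A$ as the unions. The groups $\HC_n$ are the corresponding colimits.
\end{remark}

The vanishing in the next lemma is due to Lenzing \cite{Len} and Keller \cite{Kel}. We recall the argument to include infinite $I$.

\begin{lemma}\label{lem:HC}
Let $I$ be arbitrary, and suppose that every object of $\cC$ has finite projective dimension. Then $\HC_n=0$ for all $n$, and $\bM^0_\alpha\to\bM_\alpha$ is an equivalence.
\end{lemma}

\begin{proof}
The $P_i$ and the $S_i$ generate the same thick subcategory of $D^b(\cC)$. By Morita invariance, $\mathrm{HH}_*(A)$ is the Hochschild homology of the minimal $A_\infty$-category with morphisms $\Ext^*(S_i,S_j)$. This category is $S$ in degree $0$ and vanishes in negative degrees. Its normalized Hochschild complex therefore lies in cohomological degrees $\ge0$, so $\mathrm{HH}_n(A)=0$ for $n>0$. An element of $e_iJe_i$ acts by zero on the radical layers of $P_i$. By additivity of the Hattori--Stallings trace, its class in $\mathrm{HH}_0(A)$ is zero. Thus $\mathrm{HH}_*(S)=\mathrm{HH}_*(A)$, and Connes' exact sequence gives $\HC_*=0$.

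Filter $\cR_0$ by polynomial degree in the coefficients of $\eta$. The associated graded is the tensor product of $\cR$ with the symmetric algebra of an acyclic complex. Hence $\cR\to\cR_0$ is a quasi-isomorphism.
\end{proof}

\section{The stack of presentations}

\subsection{Presentations and their determinants}

For a graded space $U$, put $P(U)=\bigoplus P_i\otimes U_i$. Then
\[ \Hom(P(U),P(W))=A\odot\Hom(U,W),\qquad \Aut P(U)=\GL(U)\ltimes\exp(\fn), \]
where $\fn=J\odot\End U$. Since $J$ is nilpotent, every finitely generated projective $A\otimes D$-module, for $D$ a commutative $k$-algebra, has the form $P(U)\otimes D$ Zariski locally on $\Spec D$.

\begin{defn}
The \emph{stack of presentations} $\cP_\beta$ sends $D$ to the $\infty$-groupoid of perfect complexes of right $A\otimes D$-modules that are locally equivalent to a complex $[P(U)\otimes D\to P(W)\otimes D]$ in degrees $-1,0$ with $\dim W_i-\dim U_i=\beta_i$.
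\end{defn}

Two-term complexes can have self-extensions in degree $-1$, so $\cP_\beta$ is a $2$-stack, cf.\ \cite{TV}.

The trace $\tr\colon\fn\to\HC_0$ is a $\GL(U)$-invariant character of the Lie algebra $\fn$. So we have a homomorphism
\[ \Aut P(U)\longrightarrow\mathbb{G}_m^I\times\HC_0,\qquad g\exp(n)\longmapsto\big((\det g_i)_i,\ \tr n\big). \]
It is multiplicative on block triangular matrices, and defines a determinant functor on projective modules. Determinant functors on an exact category extend canonically to its bounded derived category \cite{Knu}. We obtain a $(\mathbb{G}_m^I\times\HC_0)$-torsor on $\cP_\beta$, the \emph{determinant} of the universal complex.

\begin{defn}\label{def:det}
The line bundle $\Theta_{\alpha,\nu}$ on $\cP_\beta\times\Spec R$ is associated with the determinant and the character $(z,t)\mapsto\prod z_i^{\alpha_i}\exp\nu(t)$. For $R=k$ we denote it by $\Theta_\alpha$.

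Fix a finite dimensional quotient $\fj$ of $\HC_0$ through which $\tr\colon\HC_0\to\cO(\Rep_\alpha)$ factors; for finite $I$ one may take $\fj=\HC_0$. We let $\cP^{\det}_\beta\to\cP_\beta$ be the $\fj$-torsor induced by the determinant.
\end{defn}

The fiber of $\Theta_\alpha$ at $[P(U)\to P(W)]$ is $\bigotimes_i(\det W_i\otimes\det U_i^*)^{\alpha_i}$. If $M$ is a family over $R$ with trace $\nu$, then $g\exp(n)$ acts on $UV\otimes R$ with determinant $\prod(\det g_i)^{\alpha_i}\exp\nu(\tr n)$. So in that case $\Theta_{\alpha,\nu}\cong\det\RHom(-,M)^{-1}$.

\begin{remark}\label{rem:inf2}
For infinite $I$, the stack $\cP_\beta$ is the increasing union of the stacks of presentations of the algebras $A_{I'}$. These are open substacks, given by the conditions $\RHom(X,S_i)=0$ for $i\notin I'$. Their determinants are compatible, so Definition \ref{def:det} still applies.
\end{remark}

\subsection{Approximation by quotient stacks}

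Let $U,W$ have dimension vectors $u$ and $w=u+\beta$. Put $H=\Hom(P(U),P(W))$ and
\[ \cQ_U=[H/(\Aut P(U)\times\GL(W))]. \]
It is important that we divide only by the reductive part of $\Aut P(W)$.

\begin{prop}\label{prop:approx}
The stack $\cP_\beta$ is a smooth irreducible algebraic $2$-stack. For every vector bundle $\cF$ on it, the pullback
\[ H^q(\cP_\beta,\cF)\longrightarrow H^q(\cQ_U,\cF) \]
is an isomorphism for $q<\min_i u_i$.
\end{prop}

\begin{proof}
Let $\pi\colon\cY\to\cP_\beta$ classify a complex $X$, a graded vector bundle $\mathcal{W}$ of rank $w$, and a morphism $s\colon P(\mathcal{W})\to X$. Over a base on which $X=[P(U')\to P(W')]$, the stack $\cY$ is
\begin{equation}\label{eq:chart}
[E^0/(E^{-1}\rtimes\GL(W))],\qquad E^{-1}=\Hom(P(W),P(U')),\quad E^0=\Hom(P(W),P(W')),
\end{equation}
where $E^{-1}$ acts by translations through the differential of $X$. So $\pi$ is representable by smooth algebraic stacks.

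The map $H^0(s)$ is surjective if and only if $P(W)\oplus P(U')\to P(W')$ is surjective. This happens exactly when the homotopy fiber of $s$ is a projective module, which is then locally isomorphic to $P(U)$. Hence this open locus in $\cY$ is $\cQ_U$. The smooth irreducible stacks $\cQ_U$ therefore map smoothly to $\cP_\beta$. Their images increase with $U$ and cover $\cP_\beta$, which proves the first assertion.

By \eqref{eq:chart}, $\mathrm{R}\pi_*\cO$ is locally computed by the $\GL(W)$-invariants of a complex with underlying algebra $\Sym (E^0)^*\otimes\Lambda(E^{-1})^*$ over the base. The scalars in $\GL(W)$ act on $E^0$ and $E^{-1}$ with the same nonzero weight. So $\mathrm{R}\pi_*\cO=\cO$, and $\RG(\cP_\beta,\cF)=\RG(\cY,\cF)$.

By Nakayama's lemma, the complement of $\cQ_U$ in \eqref{eq:chart} is the locus where one of the linear maps $W_i\oplus U_i'\to W_i'$ is not surjective. Take the base to be the smooth chart $\Hom(P(U'),P(W'))$ of $\cP_\beta$. These linear maps are then generic matrices, and $w_i+u_i'-w_i'=u_i$. So the complement has codimension at least $\min u_i+1$ in the smooth stack $\cY$. Its local cohomology with coefficients in $\cF$ vanishes in degrees $\le\min u_i$, and the second assertion follows.
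\end{proof}

Let $\cB_U=\cO(H)\otimes\Lambda\fn^*$ be the Chevalley--Eilenberg algebra of $\fn$ acting on $H$. Its generators are the entries of the tautological elements
\[ f=f_0+\sum_a a\otimes f_a\in H\otimes\cB_U^0,\qquad c=\sum_a a\otimes c_a\in\fn\otimes\cB_U^1. \]
Here $f_0$ consists of matrices $U_i\to W_i$, and a letter $a\in e_iJe_j$ gives matrices $f_a\colon U_j\to W_i$ and $c_a\colon U_j\to U_i$. The differential, applied entrywise, is
\begin{equation}\label{eq:CE}
df=fc,\qquad dc=-c^2.
\end{equation}
Put
\[ \cB_U^\alpha=\Big(\cB_U\otimes\bigotimes_i(\det W_i\otimes\det U_i^*)^{\alpha_i}\Big)^{\GL(U)\times\GL(W)}. \]
Its elements have degree $\sum\alpha_iw_i$ in $f$, so it is finite dimensional. In characteristic $0$, the cohomology of a unipotent group with coefficients in a rational module is that of its Lie algebra \cite{Hoc}. Hence for every finite $R$-module $N$,
\begin{equation}\label{eq:RGQ}
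\RG(\cQ_U,\Theta_{\alpha,\nu}\otimes_RN)\simeq(\cB_U^\alpha\otimes N,\,d_\nu),\qquad d_\nu=d-\nu(\tr c).
\end{equation}

Adding a graded space $Z$ to both $U$ and $W$ gives a morphism $\cQ_U\to\cQ_{U\oplus Z}$ over $\cP_\beta$. On the complexes \eqref{eq:RGQ} it induces the restriction map
\begin{equation}\label{eq:stab}
\cB^\alpha_{U\oplus Z}\longrightarrow\cB^\alpha_U,\qquad f\mapsto f\oplus1,\quad c\mapsto c\oplus0.
\end{equation}

\section{Strange duality}

\subsection{The theta cocycle}

The spaces $UV$ and $WV$ have the same dimension, because $\langle\beta,\alpha\rangle=0$. For $M\in\Rep_\alpha$, the transpose of $\Hom(f,M)$ is the square matrix $f_0\otimes1+\sum f_a\otimes\rho(a)\colon UV\to WV$. Its determinant is the theta section. We add higher terms to it as follows, with sums over all words:
\begin{align*}
\hat f&=f_0\otimes1+\sum f_{a_1}c_{a_2}\cdots c_{a_n}\otimes\rho(a_1,\dots,a_n)\colon UV\to WV,\\
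\hat c&=\sum c_{a_1}c_{a_2}\cdots c_{a_n}\otimes\rho(a_1,\dots,a_n)\colon UV\to UV.
\end{align*}
These are matrices over $\cB_U\otimes\cR_\nu$, with entries of degree $0$ and $1$ respectively. The sums are finite, since $\Lambda\fn^*$ is finite dimensional.

By \eqref{eq:univ}, $c$ defines a dg algebra map $T\to\End U\otimes\cB_U$. Taking traces, we get a chain map
\[ \gamma\colon T_\natural\to\cB_U,\qquad x_{a_1}\cdots x_{a_n}\mapsto\tr(c_{a_1}\cdots c_{a_n}). \]
The element $\hat\eta=(\gamma\otimes1)(\eta)$ is nilpotent of degree $0$. We define
\[ \vartheta_U=\det(\hat f)\,\exp(\hat\eta). \]
The construction is equivariant, and
\[ \det(WV)\otimes\det(UV)^*=\bigotimes_i(\det W_i\otimes\det U_i^*)^{\alpha_i}\otimes\det V^\beta. \]
So $\vartheta_U$ is an element of degree $0$ in $\cB_U^\alpha\otimes\Gamma_\nu$. Restriction \eqref{eq:stab} sends $\hat f$ to $\hat f\oplus1$ and preserves $\hat\eta$. With compatible signs in the identification of determinant lines, it therefore sends $\vartheta_{U\oplus Z}$ to $\vartheta_U$.

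\begin{prop}\label{prop:cocycle}
We have $d\vartheta_U=\nu(\tr c)\,\vartheta_U$.
\end{prop}

\begin{proof}
Consider the graded subalgebra $\fp(U,W)=\End U\oplus\Hom(U,W)[-1]$ of $\End(U[1]\oplus W)$. Equations \eqref{eq:CE} say exactly that $f+c$ is a Maurer--Cartan element of $(A\odot\fp(U,W))\otimes\cB_U$. Its component along $S\subset A$ is $f_0$, which is closed and has square zero. So $f+c-f_0$ is a Maurer--Cartan element of $J\odot E$, where $E=\fp(U,W)\otimes\cB_U$ has differential $d+[f_0,-]$. By \eqref{eq:univ}, we get a dg algebra map
\[ \varphi\colon T\to E,\qquad \varphi(x_{a_1}\cdots x_{a_n})=f_{a_1}c_{a_2}\cdots c_{a_n}+c_{a_1}\cdots c_{a_n}. \]
Apply $\varphi\otimes1$ to the Maurer--Cartan element $\rho$, and note that $\fp(U,W)\odot\End V=\fp(UV,WV)$. We find that $\hat f+\hat c-f_0\otimes1$ is a Maurer--Cartan element for $d+[f_0\otimes1,-]$. Hence $\hat f+\hat c$ is one for $d$, and in particular $d\hat f=\hat f\hat c$. It follows that
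\[ d\det\hat f=\tr(\operatorname{adj}(\hat f)\,d\hat f)=\det(\hat f)\tr\hat c. \]
On the other hand, $d\hat\eta=(\gamma\otimes1)(\nu-\tr\rho)=\nu(\tr c)-\tr\hat c$. The Leibniz rule finishes the proof.
\end{proof}

\subsection{Stable nondegeneracy}

In this subsection we forget the differentials. Then $\cR_\nu=\cR_0\otimes R$ and $\vartheta_U$ is defined over $k$, so we take $R=k$.

We introduce a \emph{weight} that counts letters. In $\cR_0$, the generators indexed by words of length $n$ have weight $n$. In $\cB_U$, the entries of $f_a$ and $c_a$ have weight $1$, and those of $f_0$ have weight $0$. We denote the part of weight $m$ by a subscript $(m)$. By construction,
\[ \vartheta_U=\sum_m\vartheta_{U,m},\qquad\vartheta_{U,m}\in\cB^\alpha_{U,(m)}\otimes\Gamma_{0,(m)}, \]
and both factors are finite dimensional.

\begin{prop}\label{prop:perfect}
If $m\le\min u_i$, then $\vartheta_{U,m}$ induces an isomorphism $\Gamma_{0,(m)}^*\to\cB^\alpha_{U,(m)}$.
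\end{prop}

\begin{proof}
We factor the map through an exterior algebra. Let $\psi$ be a generic vector in $UV$ with odd entries. For each letter $a\in e_iJe_j$, let $\xi_a$ be a generic covector on $U_j\otimes V_i$ with odd entries. Let $\Phi$ be the exterior algebra on the entries of $\psi$, the $\xi_a$ and the $c_a$, with weights $0$, $1$ and $1$. Consider the even, $\GL(U)\times G$-invariant element
\[ \sigma=\sum\xi_{a_1}\big(c_{a_2}\cdots c_{a_n}\otimes\rho(a_1,\dots,a_n)\big)\psi+\hat\eta\;\in\;\Phi\otimes\cR_0. \]

\emph{Step 1: $\exp\sigma$ induces a $G$-equivariant isomorphism $\cR_{0,(m)}^*\to\Phi_{(m)}^{\GL(U)}$.}
By the fundamental theorems of invariant theory, the $\GL(U_i)$-invariants in $U_i^{\otimes p}\otimes(U_i^*)^{\otimes p'}$ vanish unless $p=p'$, and for $p=p'\le u_i$ the $p!$ complete contractions form a basis. Each $\xi_a$ and each $c_a$ has one covector index for $U$, and $\psi$ has none. So a monomial of weight $m$ has $m$ such indices, and we are in this range at every vertex.

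A complete contraction decomposes uniquely into connected ones. These are the open strings $\xi_{a_1}c_{a_2}\cdots c_{a_n}\psi$, which have two free indices for $V$, and the closed strings $\tr(c_{a_1}\cdots c_{a_n})$. Passing from tensor powers to exterior powers, we see that in weights $\le\min u_i$ the algebra $\Phi^{\GL(U)}$ is the free supercommutative algebra on the space $Y$ of formal strings. Here $Y$ is the direct sum of $T_\natural$ and of a space with basis the entries of the open strings.

The open string of a word of length $n$ has the parity of $n+1$, as does $\rho(a_1,\dots,a_n)$. The coefficients of $\eta$ span the graded dual of $T_\natural$. So the generators of $\cR_0$ span the graded dual $Y^\vee$. Up to signs of basis vectors, $\sigma$ is the canonical element of $Y\otimes Y^\vee$. In characteristic $0$, its exponential puts $\Sym Y$ and $\Sym Y^\vee=\cR_0$ in duality. This proves Step 1, and in particular
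\begin{equation}\label{eq:step1}
\Gamma_{0,(m)}^*\cong(\Phi_{(m)}\otimes\det V^{-\beta})^{\GL(U)\times G}.
\end{equation}

\emph{Step 2: a map $b\colon\Phi\to\cB_U$ with $(b\otimes1)(\exp\sigma)=\pm\vartheta_U$.}
Let $\bar\psi$ be a generic odd covector on $WV$. To apply $b$, substitute $\xi_a=\bar\psi(f_a\otimes1)$, multiply by $\exp(\bar\psi(f_0\otimes1)\psi)$, and take the coefficient of the product of all entries of $\bar\psi$ and $\psi$. The first two operations turn $\exp\sigma$ into $\exp(\bar\psi\hat f\psi)\exp\hat\eta$. The top coefficient of $\exp(\bar\psi\hat f\psi)$ is $\pm\det\hat f$, as required. The map $b$ preserves weights.

\emph{Step 3: $b$ identifies the right hand side of \eqref{eq:step1} with $\cB^\alpha_{U,(m)}$.}
Put $E_i=U_i\oplus\bigoplus_{a}U_j$, where $a$ runs over the letters in $e_iJe_j$ for all $j$. Then $H=\bigoplus\Hom(E_i,W_i)$, and the blocks of $f$ with target $W_i$ form a generic matrix $F_i\colon E_i\to W_i$. Up to signs, $b$ is the tensor product of the identity of $\Lambda\fn^*$ with one map for each vertex $i$. We describe that map and drop the index $i$.

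Its source is $\Lambda(U\otimes V)^*\otimes\Lambda((E/U)\otimes V)$. Introduce an odd covector $\xi_0$ on $U\otimes V$, which stands for $\bar\psi(f_0\otimes1)$. Multiplying by $\exp(\xi_0\psi)$ and taking the top coefficient in $\psi$ sends each monomial in $\psi$ to the complementary monomial in $\xi_0$, up to sign. This identifies the source with $\Lambda(E\otimes V)\otimes\det(U\otimes V)^*$. It remains to substitute $\xi=\bar\psi(F\otimes1)$ and to take the top coefficient in $\bar\psi$. This operation vanishes outside exterior degree $w\alpha$, where it is
\begin{equation}\label{eq:minors}
\Lambda^{w\alpha}(E\otimes V)\longrightarrow\big(\cO(\Hom(E,W))\otimes\det(W\otimes V)\big)^{\GL(W)},\qquad\omega\mapsto\Lambda^{w\alpha}(F\otimes1)(\omega).
\end{equation}
Recall the Cauchy formulas, in which $\mathbb{S}_\lambda$ is a Schur functor and $\lambda'$ is the transposed partition:
\[ \Lambda(E\otimes V)=\bigoplus_\lambda\mathbb{S}_\lambda E\otimes\mathbb{S}_{\lambda'}V,\qquad\cO(\Hom(E,W))=\bigoplus_\lambda\mathbb{S}_\lambda E\otimes\mathbb{S}_\lambda W^*. \]
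By the second formula, the target of \eqref{eq:minors} is $\mathbb{S}_\lambda E\otimes(\det V)^w$, where $\lambda$ is the rectangle with $w$ rows and $\alpha$ columns. By the first, this is also the space of $\SL(V)$-invariants in the source. If this representation is nonzero, then it is irreducible, and $F\otimes1$ is generically surjective, so \eqref{eq:minors} is nonzero. By Schur's lemma, \eqref{eq:minors} is an isomorphism on the $\SL(V)$-invariants. After the twist by $\det(U\otimes V)^*$, these invariants have character $(\det V)^{w-u}=(\det V)^\beta$.

Taking the product over the vertices, $b$ gives a $\GL(U)$-equivariant isomorphism
\[ (\Phi\otimes\det V^{-\beta})^G\cong\Big(\cB_U\otimes\bigotimes_i(\det W_i\otimes\det U_i^*)^{\alpha_i}\Big)^{\GL(W)}. \]
Taking $\GL(U)$-invariants proves Step 3. By Step 2, the map induced by $\vartheta_{U,m}$ is, up to sign, the composite of the isomorphisms in Steps 1 and 3.
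\end{proof}

\subsection{The duality theorem}

In this subsection $\cC$ is any nearly finite category, so $I$ may be infinite.

\begin{thm}\label{thm:main}
Let $(R,\fm)$ be a finite dimensional commutative local $k$-algebra, let $\nu\colon\HC_0\to\fm$ be linear, and let $N$ be a finite $R$-module. The theta cocycle induces isomorphisms
\[ \Ext^q_R\big(\RG(\bM_\alpha^\nu,\Theta_\beta),N\big)\;\xrightarrow{\ \sim\ }\;H^q(\cP_\beta,\Theta_{\alpha,\nu}\otimes_RN) \]
for all $q$. For $q=0$ the map is contraction with the theta section.
\end{thm}

\begin{proof}
Suppose first that $I$ is finite. By Proposition \ref{prop:cocycle}, $\vartheta_U$ defines a map of complexes of $R$-modules from the $R$-dual of $(\cB_U^\alpha\otimes R,d_\nu)$ to $\Gamma_\nu$. These maps are compatible with \eqref{eq:stab}. The maps themselves and the transition maps preserve weights, although the differentials do not. By Proposition \ref{prop:perfect}, in each weight the map is bijective for all large $U$. Hence
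\[ \varinjlim_U\Hom_R\big((\cB^\alpha_U\otimes R,d_\nu),R\big)\longrightarrow\Gamma_\nu \]
is an isomorphism of complexes. Applying $\Hom_R(-,N)$, we get
\[ \Hom_R(\Gamma_\nu,N)\cong\varprojlim_U(\cB_U^\alpha\otimes N,d_\nu). \]
The left hand side computes the Ext groups, since $\Gamma_\nu$ is a bounded above complex of free modules. Cohomology commutes with cofiltered limits of finite dimensional complexes. So by \eqref{eq:RGQ} the right hand side has cohomology $\varprojlim H^q(\cQ_U,\Theta_{\alpha,\nu}\otimes_RN)$. By Proposition \ref{prop:approx} this is $H^q(\cP_\beta,\Theta_{\alpha,\nu}\otimes_RN)$, and it is finite dimensional.

For infinite $I$, Remarks \ref{rem:inf1} and \ref{rem:inf2} express the complexes computing the two sides as the homotopy limits of those for the algebras $A_{I'}$. The latter have finite dimensional cohomology in each degree, so there are no higher inverse limits. The cocycle $\vartheta_U$ does not change when $I'$ is enlarged. Thus the isomorphisms for the $A_{I'}$ are compatible, and we pass to the limit.

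For the last assertion, the component of $\vartheta_U$ in $\cB_U^0\otimes\cR_\nu^0$ is $\det(f_0\otimes1+\sum f_a\otimes\rho(a))$.
\end{proof}

\begin{coroll}\label{cor:alldegrees}
For all $q$ we have $H^{-q}(\bM^0_\alpha,\Theta_\beta)^*\cong H^q(\cP_\beta,\Theta_\alpha)$. If every object of $\cC$ has finite projective dimension, then $\bM^0_\alpha$ may be replaced by $\bM_\alpha$.
\end{coroll}

\begin{proof}
Take $R=N=k$, and use Lemma \ref{lem:HC}.
\end{proof}

\begin{coroll}\label{cor:det}
The theta section induces an isomorphism $H^0(\cM_\alpha,\Theta_\beta)^*\cong H^0(\cP_\beta^{\det},\Theta_\alpha)$.
\end{coroll}

\begin{proof}
Take $R_n=\Sym(\fj)/(\fj)^n$ with the tautological map $\nu$, and $N_n=R_n^*$. Elements of $J$ act nilpotently on finite dimensional modules, so their traces are nilpotent functions on $\Rep_\alpha$. By \eqref{eq:H0}, $H^0(\cR_\nu)=\cO(\Rep_\alpha)$ for $n\gg0$. For such $n$ and $q=0$, the source in Theorem \ref{thm:main} is
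\[ \Hom_{R_n}\big(H^0(\cM_\alpha,\Theta_\beta),R_n^*\big)=H^0(\cM_\alpha,\Theta_\beta)^*. \]

The module $N_n$ is the space of polynomials of degree $<n$ on $\fj$, and $\exp\nu(t)$ acts on it by translation by $t$. So the pushforward of $\Theta_\alpha$ from $\cP_\beta^{\det}$ to $\cP_\beta$ is the increasing union of the subbundles $\Theta_{\alpha,\nu}\otimes_{R_n}N_n$. A section of the union lies in one of them over a nonempty quasi-compact open substack. It then does so everywhere, since $\cP_\beta$ is smooth and irreducible. The isomorphisms of Theorem \ref{thm:main} are compatible as $n$ grows, and the result follows.
\end{proof}

\begin{coroll}\label{cor:vanishing}
Suppose that $\cC$ has global dimension at most $2$, and that $\cM_\alpha$ has the expected dimension $-\langle\alpha,\alpha\rangle$. Then $H^q(\cP_\beta,\Theta_\alpha)=0$ for all $q>0$ and all $\beta$ orthogonal to $\alpha$.
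\end{coroll}

\begin{proof}
The derived stack $\bM_\alpha$ is quasi-smooth of virtual dimension $-\langle\alpha,\alpha\rangle$. Its truncation has this dimension, so it is classical. Apply Corollary \ref{cor:alldegrees}.
\end{proof}

\subsection{Moduli of objects on both sides}\label{sec:objects}

Assume again that $I$ is finite. For large multiples of $\beta$, both stacks can be replaced by familiar open substacks. Let $\bM_\alpha^{ss}\subset\bM_\alpha$ be the $\beta$-semistable locus. Its truncation has the projective good moduli space constructed in \cite{King,FHLM}.

\begin{prop}\label{prop:ss}
For fixed $q$ and $n\gg0$, restriction $H^{-q}(\bM_\alpha,\Theta_{n\beta})\to H^{-q}(\bM^{ss}_\alpha,\Theta_{n\beta})$ is an isomorphism. The same holds for $\bM_\alpha^0$ and $\cM_\alpha$.
\end{prop}

\begin{proof}
The ring $\Sigma=\bigoplus_{n\ge0}H^0(\cM_\alpha,\Theta_{n\beta})$ is finitely generated, and the unstable locus is the zero set of $\Sigma_{>0}$ \cite{King}. The algebra $\cR$ has finitely many generators in each degree, so $E_p=\bigoplus_{n\ge0}H^{-p}(\bM_\alpha,\Theta_{n\beta})$ is a finite $\Sigma$-module. The cohomology of the fiber of the restriction map is the abutment of a spectral sequence with terms $H^s_{\Sigma_{>0}}(E_p)_n$. Only finitely many pairs $(s,p)$ contribute to a given degree, and each term vanishes for $n\gg0$. The other two cases are identical.
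\end{proof}

Let $\cM_\beta^{\le1}\subset\cP_\beta$ be the open substack where the differential is fiberwise injective. It is the stack of objects of $\cC$ of class $\beta$ and projective dimension at most one. For $j\in I$, consider the left $A$-module $N_j=\bigoplus_i\Hom(S_j,P_i)$. For a submodule $N'\subset N_j$, put $\beta(N')=\sum\beta_i\dim e_iN'$.

\begin{prop}\label{prop:objects}
Suppose that $\beta(N')>0$ for all nonzero submodules $N'$ of all $N_j$. There is a constant $C$, depending only on $\cC$, such that
\[ H^q(\cP_{n\beta},\cF)=H^q(\cM^{\le1}_{n\beta},\cF) \]
for all vector bundles $\cF$ and all $q<n-C$.
\end{prop}

\begin{proof}
Work on a chart $H$ with $w-u=n\beta$. If $f\in H$ is not injective, then it kills a nonzero element $s$ of $\Hom(S_j,P(U))=\bigoplus U_i\otimes e_iN_j$ for some $j$. Let $N'\subset N_j$ be generated by the components of $s$. Then $H\cdot s=\bigoplus W_i\otimes e_iN'$, so $fs=0$ imposes $\sum w_i\dim e_iN'$ independent linear conditions on $f$.

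For a given $N'$, the line $ks$ varies in a family of dimension at most $\sum u_i\dim e_iN'-1$. Let $C$ bound the dimensions of the Grassmannians of all $N_j$. Then the noninjective locus has codimension at least $n+1-C$. We conclude by the vanishing of local cohomology.
\end{proof}

The weak inequalities $\beta(N')\ge0$ are necessary for $\cM^{\le1}_{n\beta}$ to be nonempty. Under the strict inequalities, and in finite global dimension, we obtain for each $q$ and $n\gg0$ a duality between two stacks of objects of $\cC$:
\[ H^{-q}(\bM_\alpha^{ss},\Theta_{n\beta})^*\cong H^q(\cM^{\le1}_{n\beta},\Theta_\alpha). \]

\section{Examples}\label{sec:examples}

\subsection{Acyclic quivers}

Let $\cC$ be the category of representations of a finite acyclic quiver. Then $\bM_\alpha=\cM_\alpha$, and $\Theta_\alpha$ has no higher cohomology on $\cP_\beta$ by Corollary \ref{cor:vanishing}.

\begin{example}
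Let $\beta$ be the class of a representation whose dimension vector $\delta$ has positive entries. The kernel of $f\colon P(U)\to P(W)$ is a direct summand. If it is nonzero, then $fs=0$ for a split injection $s\colon P_i\to P(U)$. This imposes $\dim\Hom(P_i,P(W))$ conditions on $f$, and the line $ks$ depends on $\dim\Hom(P_i,P(U))-1$ parameters. So the complement of $\cM_\delta$ in $\cP_\beta$ has codimension at least $\min\delta_i+1\ge2$. We recover the reciprocity theorem of \cite{DW00}:
\[ H^0(\cM_\alpha,\Theta_\beta)^*\cong H^0(\cM_\delta,\Theta_\alpha). \]
\end{example}

\subsection{Category \texorpdfstring{$\cO$}{O}}

The category $\cO$ of a complex semisimple Lie algebra is nearly finite, and all its objects have finite projective dimension \cite[\S5.2]{FHLM}. So part (i) of the Main Theorem applies to it.

Consider the principal block for $\mathfrak{sl}_2$, with $S_1=L(0)$ and $S_2=L(-2)$. The algebra $A$ is generated by $a\colon P_2\to P_1$ and $b\colon P_1\to P_2$, with the relation $ab=0$. There is a resolution
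\[ 0\to P_1\to P_2\to P_1\to S_1\to0. \]

\begin{example}[Necessity of presentations]
Let $\beta=2[P_1]-[P_2]$ be the class of $S_1$, and let $\alpha=[S_1]+2[S_2]$. The scheme $\Rep_\alpha$ consists of a vector and a covector in a plane, with zero pairing. Its $\SL_2$-invariant functions are constant, so $H^0(\cM_\alpha,\Theta_\beta)=0$. The stack of objects of class $\beta$ is $B\mathbb{G}_m$. The determinant bundle of $\alpha$ is trivial on it, so it has a nonzero section. Thus there is no duality between the two stacks of objects.
\end{example}

\begin{example}[Necessity of the derived structure]
Let $\alpha=[S_1]$ and $\beta=n[P_2]$ with $n\in\mathbb{Z}$. Then $\cM_\alpha=B\mathbb{G}_m$ is smooth and $\Theta_\beta$ is trivial. The only self-extension group of $S_1$ in positive degree is $\Ext^2(S_1,S_1)=k$, so $\RG(\bM_\alpha,\Theta_\beta)\simeq k\oplus k[1]$. Hence $H^0(\cP_\beta,\Theta_\alpha)$ and $H^1(\cP_\beta,\Theta_\alpha)$ are both one-dimensional. The classical stack $\cM_\alpha$ does not see the second group.
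\end{example}

\subsection{Infinite global dimension}

Parts (ii) and (iii) of the Main Theorem apply to all finite dimensional algebras, and to the categories of comodules over co-Frobenius Hopf algebras in \cite[\S5.3]{FHLM}.

\begin{example}[Necessity of fixing the determinant]
Let $A$ be commutative and local, let $\beta=0$, and let $\alpha$ be $d$ times the simple class. By Proposition \ref{prop:approx}, sections can be computed with $u=w=1$. Then $H=A$, and $\exp(\fn)$ acts simply transitively on the fibers of the determinant torsor for $\fj=\HC_0=J$. So $H^0(\cP_0^{\det},\Theta_\alpha)$ is the space of forms of degree $d$ on $A$. Corollary \ref{cor:det} gives $H^0(\cM_\alpha,\cO)\cong(A^{\otimes d})^{\mathfrak{S}_d}$, in agreement with Vaccarino's theorem \cite{Vac}.

For $A=k[\varepsilon]/(\varepsilon^2)$, write $f=f_0+f_1\varepsilon$. The good moduli space of $\cM_\alpha$ has length $d+1$, and its functions are dual to the forms of degree $d$ in $f_0,f_1$. Only the multiples of $f_0^d$ descend from $\cP^{\det}_0$ to $\cP_0$.
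\end{example}

\begin{example}[The class $\alpha=0$]
Here $\cR_0$ is the symmetric algebra on the shifted cyclic complex of $J$. Corollary \ref{cor:alldegrees} says that $H^*(\cP_\beta,\cO)$ is dual to $\Sym(\bigoplus_n\HC_n[n+1])$. Through \eqref{eq:RGQ}, this is the Loday--Quillen--Tsygan computation of the stable $\GL(U)$-invariant cohomology of the Lie algebra $\fn$.
\end{example}

\end{document}
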